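\documentclass[12pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmk}{Theorem}
\newtheorem*{conj}{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\spr}{spr}
\newcommand{\textbi}[1]{\textit{\textbf{#1}}}

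\begin{document}

\begin{frontmatter}

\title{The Makai--Zem\'anek Conjecture on Distances between Components of Algebraic Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distinct connected components of the set of idempotents in a Banach algebra are known to be at distance at least $1.$ E.\,Makai and J.\,Zem\'anek conjectured that, for any polynomial $p$ with simple roots, distinct components of the solution set of $p(a) = 0$ are at least as far apart as the two closest roots. They stated this both for Banach algebras and for self-adjoint elements of $C^*$-algebras. We prove the self-adjoint statement, and we disprove the Banach algebra statement for every $p$ of degree at least three. The second result comes from an exact formula for the distance between any two components in the algebra of all operators on a separable Hilbert space. The formula shows that distinct components can be at distance zero, which answers a further question of the same authors.
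\end{abstract}

\begin{keyword}
Algebraic Elements \sep Connected Components \sep Similarity Orbits \sep Spectral Variation
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{Section: Introduction}

We begin with the equation $a^2 = a.$ Two idempotent matrices of different ranks are never closer than $1$ in the operator norm, however large their own norms may be. This remains true in every Banach algebra, once the rank is replaced by the connected component.

\begin{thmk}[{see \cite{Zemanek79}}]
\label{Theorem: Idempotents}
Let $A$ be a unital complex Banach algebra. If two idempotents $e,f \in A$ belong to different connected components of the set of idempotents, then $\|e - f\| \geq 1.$
\end{thmk}

Now fix a set $\Lambda \subseteq \C$ of $n \geq 2$ points, and let
\[
p(z) := \prod_{\lambda \in \Lambda} (z - \lambda), \qquad
\delta := \min \{|\lambda - \mu| \mid \lambda, \mu \in \Lambda, \ \lambda \neq \mu\}.
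\]
For a unital complex Banach algebra $A$ we put $E_p(A) := \{a \in A \mid p(a) = 0\}.$ If $A$ is a $C^*$-algebra and $\Lambda \subseteq \R,$ then $S_p(A)$ denotes the set of self-adjoint members of $E_p(A).$ Makai and Zem\'anek \cite{Makai-Zemanek16} extended much of the theory of idempotents to these two sets, and they proposed the following extension of Theorem~\ref{Theorem: Idempotents}.

\begin{conj}[{\cite{Makai-Zemanek16}}]
Distinct connected components of $E_p(A)$ are at distance at least $\delta.$ In the $C^*$-algebra case, the same holds for distinct connected components of $S_p(A).$
\end{conj}

No larger constant is possible, because the scalars $\lambda \in \Lambda$ are isolated points of both sets. For $n = 2$ the conjecture reduces to Theorem~\ref{Theorem: Idempotents} by an affine substitution. For $n \geq 3,$ a positive lower bound depending on the roots is given in \cite{Makai-Zemanek16} for $S_p(A),$ whereas for $E_p(A)$ it is left open there whether the distance is positive at all. The present paper decides both halves of the conjecture, and also the last question. The self-adjoint half is true.

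\begin{thm}
\label{Theorem: Self-adjoint}
Let $A$ be a unital $C^*$-algebra, and let $\Lambda \subseteq \R.$ If $a,b \in S_p(A)$ satisfy $\|a - b\| < \delta,$ then they are joined by a continuous path in $S_p(A).$ They are also joined in $E_p(A)$ by a path made of two line segments.
\end{thm}

When $A$ is the algebra $\cB(\cH)$ of all bounded operators on a separable Hilbert space, the first assertion can be obtained by comparing multiplicities, as in Weyl's perturbation inequality and its infinite-dimensional form \cite{Azoff-Davis84}. In a general $C^*$-algebra the components are not described by multiplicities, so that a path has to be constructed. Our construction applies Kovarik's two-segment interpolation between a pair of idempotents \cite{Kovarik77} to all members of two spectral flags at once.

The other half of the conjecture is false, and for $A = \cB(\cH)$ we can say exactly what takes its place. Let $\cH \neq \{0\}$ be a separable Hilbert space of finite or infinite dimension. A \textbi{multiplicity function} is a mapping $m : \Lambda \to \{0,1,2,\dots,\infty\},$ and we write
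\[
|m| := \sum_{\lambda \in \Lambda} m(\lambda), \qquad
\rank m := \min_{\alpha \in \Lambda} \sum_{\lambda \neq \alpha} m(\lambda), \qquad
\ess m := \{\lambda \in \Lambda \mid m(\lambda) = \infty\}.
\]
Thus $\rank m = \infty$ if and only if $\ess m$ has at least two points. The components of $E_p(\cB(\cH))$ are the sets
\[
C_m := \{a \in E_p(\cB(\cH)) \mid \dim \ker (a - \lambda) = m(\lambda) \mbox{ for all } \lambda \in \Lambda\}, \qquad |m| = \dim \cH
\]
(see Lemma~\ref{Lemma: Components}). We denote by $D(m,m')$ the distance between $C_m$ and $C_{m'}$ in the operator norm.

\begin{thm}
\label{Theorem: Distance Formula}
Let $|m| = |m'| = \dim \cH,$ and suppose that $r := \rank m \leq \rank m'.$
\begin{enumerate}[(i)]
\item Suppose that $r < \infty.$ Choose $\alpha \in \Lambda$ with $\sum_{\lambda \neq \alpha} m(\lambda) = r,$ let $\tilde m' := \min(m', r),$ and put
\begin{equation}
\label{Equation: Tau}
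\tau := \frac{1}{|\tilde m'|} \sum_{\lambda \neq \alpha} \big(m(\lambda) - \tilde m'(\lambda)\big)(\lambda - \alpha),
\end{equation}
with $\tau := 0$ if $r = 0.$ Then
\[
D(m,m') = \max \Big( \{|\tau|\} \cup \{|\lambda - \alpha| \mid \lambda \in \Lambda, \ m'(\lambda) > r\} \Big).
\]
\item If $r = \infty,$ $\ess m = \{\alpha_1, \alpha_2\}$ and $\ess m' = \{\beta_1, \beta_2\},$ then
\[
D(m,m') = \tfrac{1}{2} |\alpha_1 + \alpha_2 - \beta_1 - \beta_2|.
\]
\item If $r = \infty$ and one of $\ess m, \ess m'$ has at least three points, then $D(m,m') = 0.$
\end{enumerate}
\end{thm}

These three cases cover all pairs of components. In the last case the distance is zero even if the two spectra are disjoint and far apart.

\begin{cor}
\label{Corollary: Counterexamples}
If $n \geq 3,$ then we have the following:
\begin{enumerate}[(i)]
\item Two distinct components of $E_p(M_2(\C))$ are at distance $\delta/2.$
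\item If $\dim \cH = \infty,$ then two distinct components of $E_p(\cB(\cH))$ are at distance $0.$
\item Distinct components at distance $0$ occur in $E_p(M_N(\C))$ for some $N$ if and only if there are integers $k_\lambda,$ not all zero, with $\sum_\lambda k_\lambda = 0$ and $\sum_\lambda k_\lambda \lambda = 0.$
\end{enumerate}
\end{cor}

The proof of Theorem~\ref{Theorem: Distance Formula} starts from Rota's description of the spectral radius \cite{Rota60}, which turns the question into one about the possible spectra of $a - b.$ For matrices, the possible spectra of a sum with summands in prescribed similarity classes were studied by de Oliveira, Marques de S\'a and Dias da Silva \cite{Oliveira-Sa-Silva77} and by Silva \cite{Silva88}. They also belong to the additive Deligne--Simpson problem \cite{Crawley-Boevey03}. The fact that we need, Proposition~\ref{Proposition: Density}, is a weak form of results of this kind. We claim no novelty for it, and we give a short direct proof. Case (iii) uses a theorem of Fong and Sourour \cite{Fong-Sourour84} on sums of quasinilpotent operators. Theorem~\ref{Theorem: Self-adjoint} and Corollary~\ref{Corollary: Counterexamples} do not depend on that theorem.

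General facts about components are collected in \S\ref{Section: Components}, and Theorem~\ref{Theorem: Self-adjoint} is proved in \S\ref{Section: Self-adjoint}. In \S\ref{Section: Balanced} we treat the pairs of matrix classes for which the trace is the only obstruction to being close. Theorem~\ref{Theorem: Distance Formula} and its corollary are deduced in \S\ref{Section: Distance Formula}. The last two of these sections make no use of \S\ref{Section: Self-adjoint}. Appendix~\ref{Section: Appendix} contains a lower bound that does hold in every Banach algebra, at the price of depending on the norms of the two elements.

\section{Components of Algebraic Elements}
\label{Section: Components}

This preparatory section identifies the components with similarity orbits, and then records two ways of bounding their distances from above. The spectral radius of $x$ is denoted by $\spr(x),$ and the indicator function of $X \subseteq \Lambda$ by $\one_X.$

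\subsection{Similarity orbits}

Let $A$ be a unital complex Banach algebra, and let $G_0(A)$ be the identity component of its group of invertible elements. For $a \in E_p(A)$ we set
\[
e_\lambda(a) := \prod_{\mu \in \Lambda \setminus \{\lambda\}} \frac{a - \mu}{\lambda - \mu}, \qquad \lambda \in \Lambda.
\]
By Lagrange interpolation these are mutually annihilating idempotents with sum $1,$ and $a e_\lambda(a) = \lambda e_\lambda(a).$ The next lemma is standard (cf.\ \cite{Zemanek79,Makai-Zemanek16}).

\begin{lem}
\label{Lemma: Components}
The component of $a$ in $E_p(A)$ is $\{g a g^{-1} \mid g \in G_0(A)\}.$ In particular, the components of $E_p(\cB(\cH))$ are the sets $C_m$ with $|m| = \dim \cH.$
\end{lem}
\begin{proof}
For $b \in E_p(A),$ the element $g := \sum_\lambda e_\lambda(b) e_\lambda(a)$ satisfies $ga = bg.$ It depends continuously on $b,$ and it equals $1$ for $b = a.$ Hence $g \in G_0(A)$ when $b$ is close to $a.$ The orbits of $G_0(A)$ therefore partition $E_p(A)$ into relatively open, path-connected sets, which must be the components.

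The group of invertible elements of $\cB(\cH)$ is connected. Also, $\cH$ is the topological direct sum of the eigenspaces of any $a \in E_p(\cB(\cH)),$ so that two such operators are similar exactly when their eigenspaces have the same dimensions.
\end{proof}

\subsection{Upper bounds for the distance}

The number $D(m,m')$ is defined whenever $|m| = |m'| \geq 1,$ since this common value determines $\cH$ up to unitary equivalence.

\begin{lem}
\label{Lemma: Spectral Radius}
We have $D(m,m') = \inf \{\spr(a - b) \mid a \in C_m, \ b \in C_{m'}\}.$
\end{lem}
\begin{proof}
The norm dominates the spectral radius, which gives one inequality. For the other we use the argument of \cite{Rota60}. Let $x := a - b$ and $t > \spr(x).$ The series $h := \sum_{k \geq 0} t^{-2k} (x^*)^k x^k$ converges in norm, and we have $h \geq 1$ and $x^* h x = t^2 (h - 1) \leq t^2 h.$ With $g := h^{1/2}$ this reads $\|g a g^{-1} - g b g^{-1}\| \leq t.$ Hence $D(m,m') \leq t.$
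\end{proof}

\begin{lem}
\label{Lemma: Direct Sums}
If $|m_1| = |m_1'| \geq 1$ and $|m_2| = |m_2'| \geq 1,$ then
\begin{align*}
D(m_1 + m_2, m_1' + m_2') &\leq \max \{D(m_1,m_1'), D(m_2,m_2')\}, \\
D(\infty \cdot m_1, \infty \cdot m_1') &\leq D(m_1,m_1'),
\end{align*}
where $\infty \cdot 0 := 0.$
\end{lem}
\begin{proof}
Multiplicities add under orthogonal direct sums, and the norm of such a sum is the supremum of the norms of its summands. For the second inequality, take countably many copies of one pair of operators.
\end{proof}

\section{Self-adjoint Algebraic Elements}
\label{Section: Self-adjoint}

\begin{notation}
In this section $A$ is a unital $C^*$-algebra, represented faithfully and unitally on some Hilbert space, and $\Lambda = \{\lambda_1 < \dots < \lambda_n\} \subseteq \R.$ We fix $a,b \in S_p(A),$ and we define orthogonal projections in $A$ by
\[
P_k := \sum_{i \leq k} e_{\lambda_i}(a), \qquad Q_k := \sum_{i \leq k} e_{\lambda_i}(b), \qquad k = 0, \dots, n.
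\]
\end{notation}

\subsection{Reduction to two propositions}

We will use the hypothesis $\|a - b\| < \delta$ at one spectral gap at a time. This is possible because of the following two statements.

\begin{pro}[estimate at a single gap]
\label{Proposition: Gap}
For $1 \leq k < n$ we have
\[
\|P_k - Q_k\| \leq \frac{\|a - b\|}{\lambda_{k+1} - \lambda_k}.
\]
\end{pro}

\begin{pro}[interpolation between flags]
\label{Proposition: Flags}
If $\|P_k - Q_k\| < 1$ for all $k,$ then there exists $c \in A$ such that the line segments $[a,c]$ and $[c,b]$ lie in $E_p(A).$
\end{pro}

\begin{proof}[Proof of Theorem~\ref{Theorem: Self-adjoint} from Propositions~\ref{Proposition: Gap} and \ref{Proposition: Flags}]
Let $\|a - b\| < \delta.$ The two propositions give the required pair of segments in $E_p(A).$ By Lemma~\ref{Lemma: Components} there is then a continuous path $(g_t)_{t \in [0,1]}$ of invertible elements of $A$ with $g_0 = 1$ and $g_1 a = b g_1.$ Taking adjoints gives $a g_1^* = g_1^* b,$ so that $g_1^* g_1$ commutes with $a.$ The unitaries $u_t := g_t (g_t^* g_t)^{-1/2}$ depend continuously on $t,$ and they satisfy $u_0 = 1$ and $u_1 a = b u_1.$ Thus $t \longmapsto u_t a u_t^*$ is a path from $a$ to $b$ in $S_p(A).$
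\end{proof}

\subsection{The estimate at a single gap (Proof of Proposition~\ref{Proposition: Gap})}

This is a case of the Davis--Kahan $\sin \theta$ theorem \cite{Davis-Kahan70}, and we recall the argument.

\begin{proof}[Proof of Proposition~\ref{Proposition: Gap}]
Write $P := P_k,$ $Q := Q_k$ and $\gamma := \lambda_{k+1} - \lambda_k.$ For $t \geq 0$ we have $\|e^{ta} P\| \leq e^{t \lambda_k}$ and $\|(1 - Q) e^{-tb}\| \leq e^{-t \lambda_{k+1}}.$ Hence $e^{ta} P (1 - Q) e^{-tb} \to 0$ as $t \to \infty,$ and integration of its derivative yields
\[
P(1 - Q) = - \int_0^\infty e^{ta} P (a - b) (1 - Q) e^{-tb} \, dt.
\]
It follows that $\|P(1 - Q)\| \leq \|a - b\|/\gamma.$ Exchanging $a$ and $b$ and taking adjoints, we get the same bound for $(1 - P)Q.$ For every vector $\xi,$ the two terms of $(P - Q)\xi = P(1 - Q)\xi - (1 - P)Q\xi$ are orthogonal. Therefore
\[
\|(P - Q)\xi\|^2 \leq \frac{\|a - b\|^2}{\gamma^2} \left( \|(1 - Q)\xi\|^2 + \|Q\xi\|^2 \right) = \frac{\|a - b\|^2}{\gamma^2} \|\xi\|^2. \qedhere
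\]
\end{proof}

\subsection{Interpolation between flags (Proof of Proposition~\ref{Proposition: Flags})}

We need the idempotent that takes its range from one projection and its kernel from another (cf.\ \cite{Kovarik77}).

\begin{lem}
\label{Lemma: Oblique Idempotent}
If $P,Q \in A$ are orthogonal projections with $\|P - Q\| < 1,$ then there is an idempotent $F \in A$ with $\ran F = \ran Q$ and $\ker F = \ker P.$
\end{lem}
\begin{proof}
The element $v := P + Q - 1$ is invertible in $A,$ since $v^2 = 1 - (P - Q)^2.$ From $vQ = PQ = Pv$ we obtain $F := Q v^{-1} = v^{-1} P.$ The first expression gives the range of $F,$ and the second gives its kernel. Finally $FQ = v^{-1} P Q = Q,$ so that $F^2 = F Q v^{-1} = F.$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Proposition: Flags}]
Let $F_k$ be the idempotent given by Lemma~\ref{Lemma: Oblique Idempotent} for the pair $P_k, Q_k.$ We have $F_0 = 0$ and $F_n = 1.$ As $k$ grows, the range of $F_k$ increases and its kernel decreases. Hence $F_k F_j = F_j F_k = F_j$ for $j \leq k,$ and the differences $F_k - F_{k-1}$ are mutually annihilating idempotents with sum $1.$ Put
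\[
c := \sum_{k=1}^n \lambda_k (F_k - F_{k-1}).
\]
Consider the following two conditions on an element $x \in A$:
\begin{align}
\label{Equation: Upper Flag}
(x - \lambda_k) \ran Q_k &\subseteq \ran Q_{k-1}, \qquad k = 1, \dots, n, \\
\label{Equation: Lower Flag}
(x - \lambda_k) \ker P_{k-1} &\subseteq \ker P_k, \qquad k = 1, \dots, n.
\end{align}
Each of them implies $p(x) = 0,$ as one sees by applying the factors of $p(x)$ in decreasing or increasing order of $k$ respectively. Each of them is also preserved by convex combinations.

Clearly $b$ satisfies \eqref{Equation: Upper Flag} and $a$ satisfies \eqref{Equation: Lower Flag}. The element $c$ satisfies both. Indeed, $\ran Q_k = \ran F_k$ is the sum of its eigenspaces for $\lambda_1, \dots, \lambda_k,$ and $\ker P_k = \ker F_k$ is the sum of the remaining eigenspaces. Thus $[c,b]$ and $[a,c]$ lie in $E_p(A).$
\end{proof}

\section{Balanced Pairs of Matrix Classes}
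\label{Section: Balanced}

\begin{notation}
In this section $|m| = |m'| = N$ with $2 \leq N < \infty.$ We put
\[
T(m,m') := \sum_{\lambda \in \Lambda} (m(\lambda) - m'(\lambda)) \lambda,
\]
and we let $\cP(m,m')$ be the affine space of monic polynomials of degree $N$ whose roots add up to $T(m,m').$
\end{notation}

For $a \in C_m$ and $b \in C_{m'}$ we have $\tr(a - b) = T(m,m'),$ and so $D(m,m') \geq |T(m,m')|/N.$ We will show that equality holds unless $a$ and $b$ are forced, for dimensional reasons, to share an eigenvector.

\begin{defn}
The pair $(m,m')$ is \textbi{balanced} if $\max m + \max m' \leq N.$ It is \textbi{exceptional} if $N \geq 4$ and each of $m,m'$ takes the value $N/2$ at two points.
\end{defn}

\begin{thm}
\label{Theorem: Balanced}
If $(m,m')$ is balanced, then $D(m,m') = |T(m,m')|/N.$
\end{thm}

\subsection{Reduction to a density statement}

Let us call $(a,b) \in C_m \times C_{m'}$ a \textbi{good pair} if $a - b$ has $N$ distinct eigenvalues and every matrix commuting with both $a$ and $b$ is scalar.

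\begin{pro}
\label{Proposition: Density}
If $(m,m')$ is balanced and not exceptional, then the characteristic polynomials of the differences $a - b$ of good pairs are dense in $\cP(m,m').$
\end{pro}

\begin{proof}[Proof of Theorem~\ref{Theorem: Balanced} from Proposition~\ref{Proposition: Density}]
Put $\theta := T(m,m')/N.$ If $(m,m')$ is not exceptional, then the characteristic polynomial of $a - b$ can be made arbitrarily close to $(z - \theta)^N.$ The roots of a monic polynomial depend continuously on its coefficients, so Lemma~\ref{Lemma: Spectral Radius} gives $D(m,m') \leq |\theta|.$

An exceptional pair is the sum of $N/2$ copies of a pair $(\one_X, \one_Y),$ where $X$ and $Y$ have two points each. The latter pair is balanced, is not exceptional, and has the same value of $\theta.$ Lemma~\ref{Lemma: Direct Sums} finishes the proof.
\end{proof}

\subsection{Construction of good pairs (Proof of Proposition~\ref{Proposition: Density})}

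It is enough to find one good pair, by the following lemma.

\begin{lem}
\label{Lemma: One Good Pair}
If $C_m \times C_{m'}$ contains a good pair, then the conclusion of Proposition~\ref{Proposition: Density} holds.
\end{lem}
\begin{proof}
Let $(a,b)$ be good, and let $U$ be the set of those $g \in GL_N(\C)$ for which $(g a g^{-1}, b)$ is good. This set contains $1.$ It is Zariski open, because goodness means that a discriminant does not vanish and that the linear map $y \longmapsto ([y, g a g^{-1}], [y,b])$ has the largest possible rank $N^2 - 1.$ Consider the regular map
\[
\Psi : U \to \C^{N-1}, \qquad \Psi(g) := \left( \tr (g a g^{-1} - b)^k \right)_{k = 2}^N.
\]
By Newton's identities it suffices to show that $\Psi(U)$ is dense.

With $x := a - b,$ the components of the differential of $\Psi$ at $1$ are the functionals
\[
y \longmapsto k \tr \left( x^{k-1} [y,a] \right) = k \tr \left( y [a, x^{k-1}] \right), \qquad k = 2, \dots, N.
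\]
Suppose that they are linearly dependent. Then $[a, f(x)] = 0$ for some polynomial $f$ with $1 \leq \deg f \leq N - 1.$ The matrix $f(x)$ commutes with $b = a - x$ as well, and so it is scalar. This is impossible, since $x$ has $N$ distinct eigenvalues. Hence $\Psi$ is a submersion at $1,$ and $\Psi(U)$ has an interior point. By Chevalley's theorem $\Psi(U)$ is constructible. It therefore contains a non-empty Zariski open set, and such a set is dense in $\C^{N-1}.$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Proposition: Density}]
We construct a good pair by induction on $N,$ and apply Lemma~\ref{Lemma: One Good Pair} at each stage.

(A) Let $N = 2.$ Since the pair is balanced, $m = \one_{\{\alpha_1, \alpha_2\}}$ and $m' = \one_{\{\beta_1, \beta_2\}}$ with $\alpha_1 \neq \alpha_2$ and $\beta_1 \neq \beta_2.$ Take
\[
a := \begin{pmatrix} \alpha_1 & 1 \\ 0 & \alpha_2 \end{pmatrix}, \qquad
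b := \begin{pmatrix} \beta_1 & 0 \\ s & \beta_2 \end{pmatrix}.
\]
We have $\det(a - b) = (\alpha_1 - \beta_1)(\alpha_2 - \beta_2) + s,$ so that $a - b$ has distinct eigenvalues for all but one value of $s.$ The commutant of $a$ is spanned by $1$ and $a,$ and the upper right entry of $[a,b]$ is $\beta_2 - \beta_1 \neq 0.$ Thus $(a,b)$ is good for those $s.$

(B) Let $N \geq 3.$ Choose points $\alpha, \beta$ at which $m, m'$ respectively attain their maxima, and put $m_1 := m - \one_{\{\alpha\}}$ and $m_1' := m' - \one_{\{\beta\}}.$ We check that the induction hypothesis applies to $(m_1, m_1').$

If $(m_1,m_1')$ were not balanced, then we would have $\max m + \max m' = N,$ and neither maximum would have decreased. Each maximum would then be attained twice, and so would be at most $N/2.$ Both would thus equal $N/2,$ and $(m,m')$ would be exceptional.

Suppose next that $(m_1,m_1')$ is exceptional, with $N - 1 = 2k \geq 4.$ Then $m(\alpha) \geq k \geq 2,$ so that $m_1(\alpha) \neq 0.$ This forces $m_1(\alpha) = k$ and $m(\alpha) = k + 1.$ In the same way $m'(\beta) = k + 1,$ which contradicts $m(\alpha) + m'(\beta) \leq N.$

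(C) Since $N - 1 \geq 2,$ the members of $\cP(m_1,m_1')$ that do not vanish at $\alpha - \beta$ form a non-empty open set. By the induction hypothesis there is a good pair $(a_1,b_1) \in C_{m_1} \times C_{m_1'}$ such that $\alpha - \beta$ is not an eigenvalue of $a_1 - b_1.$ We have
\[
\dim \ran(a_1 - \alpha) + \dim \ran(b_1 - \beta) = (N - m(\alpha)) + (N - m'(\beta)) > N - 1.
\]
Hence we can choose $u \in \ran(a_1 - \alpha)$ and $v \in \ran(b_1 - \beta)$ such that
\begin{equation}
\label{Equation: Non-split}
(u,v) \neq \big( (a_1 - \alpha) w, (b_1 - \beta) w \big) \qquad \mbox{for all } w \in \C^{N-1}.
\end{equation}
On $\C^{N-1} \oplus \C$ define
\[
a := \begin{pmatrix} a_1 & u \\ 0 & \alpha \end{pmatrix}, \qquad
b := \begin{pmatrix} b_1 & v \\ 0 & \beta \end{pmatrix}.
\]
The vector $(-w,1)$ is an eigenvector of $a$ if and only if $u = (a_1 - \alpha) w.$ Such a $w$ exists, so that $a$ is similar to $a_1 \oplus \alpha$ and belongs to $C_m.$ Likewise $b \in C_{m'}.$ By the choice of $(a_1,b_1),$ the matrix $x := a - b$ has $N$ distinct eigenvalues.

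Let $y$ commute with $a$ and $b.$ Then $y$ is a polynomial in $x,$ so it is diagonalisable and leaves $\C^{N-1}$ invariant. Its restriction to $\C^{N-1}$ commutes with $a_1$ and $b_1,$ and is therefore scalar. After subtracting a scalar we may suppose that this restriction is zero. If $y \neq 0,$ then $\ran y$ is a line complementary to $\ker y = \C^{N-1}.$ This line is spanned by some $(-w,1),$ and it is invariant under both $a$ and $b,$ contrary to \eqref{Equation: Non-split}. Hence $y = 0,$ and $(a,b)$ is good.
\end{proof}

\begin{example}
Let $p(z) = z^3 - z.$ The multiplicities $(2,0,2)$ and $(1,2,1)$ at the points $(-1,0,1)$ form a balanced pair with $T = 0.$ Here the vanishing of the distance can be checked by hand. The matrices
\[
a := \begin{pmatrix} 1 & 0 & 0 & 0 \\ 0 & 1 & 0 & 0 \\ 1 & -1 & -1 & 0 \\ -1 & 2 & 0 & -1 \end{pmatrix}, \qquad
b := \begin{pmatrix} 0 & 1 & 1 & 0 \\ 1 & 0 & 0 & 1 \\ 0 & 0 & 0 & 0 \\ 0 & 0 & 0 & 0 \end{pmatrix}
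\]
satisfy $a^2 = 1,$ $b^3 = b$ and $(a - b)^4 = 0.$ They lie in different components of $E_p(M_4(\C)),$ because $a$ is invertible and $b$ is not. These components are at distance $0$ by Lemma~\ref{Lemma: Spectral Radius}.
\end{example}

\section{The Distance Formula}
\label{Section: Distance Formula}

We take the three cases of Theorem~\ref{Theorem: Distance Formula} in turn. In the first case we split off the common eigenvectors that cannot be avoided, and a balanced pair remains. In the second case the eigenvalues of infinite multiplicity allow any finite discrepancy of traces to be spread over arbitrarily many dimensions, and only an obstruction in the Calkin algebra survives. In the third case that obstruction disappears too.

\subsection{Finite rank (Proof of Theorem~\ref{Theorem: Distance Formula} (i))}

\begin{proof}[Proof of Theorem~\ref{Theorem: Distance Formula} (i)]
Let $X := \{\lambda \in \Lambda \mid m'(\lambda) > r\}.$ If $r = 0,$ then $C_m$ consists of the scalar $\alpha,$ and $\spr(\alpha - b) = \max_{\lambda \in X} |\lambda - \alpha|$ for each $b \in C_{m'}.$ The formula then follows from Lemma~\ref{Lemma: Spectral Radius}. From now on let $r \geq 1,$ and put $N := |\tilde m'| < \infty.$

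(A) We first prove the lower bound. Let $a \in C_m$ and $b \in C_{m'}.$ The subspace $\ker(a - \alpha)$ has codimension $r$ in $\cH.$ For each $\lambda$ we can therefore choose a closed subspace
\[
W_\lambda \subseteq \ker(a - \alpha) \cap \ker(b - \lambda)
\]
whose codimension in $\ker(b - \lambda)$ is exactly $\tilde m'(\lambda).$ If $\lambda \in X,$ then $W_\lambda \neq \{0\},$ and so $\|a - b\| \geq |\lambda - \alpha|.$

The sum $W$ of the spaces $W_\lambda$ is closed, has codimension $N,$ and is invariant under $a$ and $b.$ On $\cH/W,$ the operator induced by $b$ has the multiplicity function $\tilde m'.$ Since $W \subseteq \ker(a - \alpha),$ the operator induced by $a$ has multiplicity $m(\lambda)$ at each $\lambda \neq \alpha.$ Hence the operator induced by $a - b = (a - \alpha) - (b - \alpha)$ has trace $N \tau,$ where $\tau$ is given by \eqref{Equation: Tau}. It follows that $\|a - b\| \geq |\tau|.$

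(B) We turn to the upper bound. If $X = \emptyset,$ then $m' = \tilde m'$ and $\dim \cH = N.$ Since $\max m = N - r$ and $\max m' \leq r,$ the pair $(m,m')$ is balanced. Theorem~\ref{Theorem: Balanced} gives $D(m,m') = |\tau|.$

Suppose now that $X$ contains a point $\beta.$ From $\sum_{\lambda \neq \beta} m'(\lambda) \geq \rank m' \geq r$ we get $\sum_{\lambda \neq \beta} \tilde m'(\lambda) \geq r,$ and so $N \geq 2r.$ Define $\tilde m$ by $\tilde m(\alpha) := N - r$ and $\tilde m(\lambda) := m(\lambda)$ for $\lambda \neq \alpha.$ Then $|\tilde m| = N,$ $\max \tilde m = N - r$ and $\max \tilde m' = r.$ Thus $(\tilde m, \tilde m')$ is balanced, and $D(\tilde m, \tilde m') = |\tau|.$

The function $m'' := m' - \tilde m'$ is non-zero exactly on $X.$ Since $m(\alpha) + r = \dim \cH = N + |m''|,$ we have
\[
m = \tilde m + |m''| \cdot \one_{\{\alpha\}}, \qquad m' = \tilde m' + m''.
\]
The case $r = 0$ shows that $D(|m''| \cdot \one_{\{\alpha\}}, m'') = \max_{\lambda \in X} |\lambda - \alpha|.$ Lemma~\ref{Lemma: Direct Sums} now gives the upper bound.
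\end{proof}

\subsection{Two essential eigenvalues on each side (Proof of Theorem~\ref{Theorem: Distance Formula} (ii))}

The lower bound rests on a property of pairs of involutions.

\begin{lem}
\label{Lemma: Involutions}
Let $u,v$ be elements of a unital Banach algebra with $u^2 = v^2 = 1$ and $u,v \notin \{1,-1\}.$ Then $\|\gamma + s u - s' v\| \geq |\gamma|$ for all $\gamma, s, s' \in \C.$
\end{lem}
\begin{proof}
Put $x := \gamma + s u - s' v,$ and assume that $\|x\| < |\gamma|.$ The commutator $k := uv - vu$ anticommutes with $u$ and with $v,$ so that $xk + kx = 2 \gamma k.$ Taking norms gives $k = 0.$ Hence the elements
\[
f_{\epsilon, \eta} := \tfrac{1}{4} (1 + \epsilon u)(1 + \eta v), \qquad \epsilon, \eta \in \{1,-1\},
\]
satisfy $x f_{\epsilon,\eta} = (\gamma + \epsilon s - \eta s') f_{\epsilon,\eta}.$ The scalars belonging to $(\epsilon, \eta)$ and $(-\epsilon, -\eta)$ have mean $\gamma.$ One of them thus has modulus greater than $\|x\|,$ and the corresponding $f$ must vanish.

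Consequently one of $f_{1,1}, f_{-1,-1}$ is zero, and so is one of $f_{1,-1}, f_{-1,1}.$ The sum of these two vanishing elements is one of $(1 \pm u)/2,$ $(1 \pm v)/2.$ This contradicts $u,v \notin \{1,-1\}.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem: Distance Formula} (ii)]
Put $\gamma := (\alpha_1 + \alpha_2 - \beta_1 - \beta_2)/2,$ and let $\pi$ be the quotient map onto the Calkin algebra. If $a \in C_m,$ then $\pi(e_\lambda(a)) \neq 0$ exactly for $\lambda \in \{\alpha_1, \alpha_2\}.$ Therefore
\[
\pi(a) = \frac{\alpha_1 + \alpha_2}{2} + \frac{\alpha_1 - \alpha_2}{2} u, \qquad u := \pi\big(e_{\alpha_1}(a) - e_{\alpha_2}(a)\big),
\]
where $u^2 = 1$ and $u \neq \pm 1.$ An analogous formula holds for $b \in C_{m'}.$ By Lemma~\ref{Lemma: Involutions} we obtain $\|a - b\| \geq \|\pi(a) - \pi(b)\| \geq |\gamma|.$

For the opposite inequality, let $l$ and $l'$ be the sums of the finite values of $m$ and $m'$ respectively. Given an integer $k > \max\{l,l'\},$ let $m_k$ agree with $m$ outside $\ess m,$ and put $m_k(\alpha_1) := k$ and $m_k(\alpha_2) := k - l.$ Define $m_k'$ from $m'$ in the same way. Then $|m_k| = |m_k'| = 2k$ and $\max m_k = \max m_k' = k,$ so that Theorem~\ref{Theorem: Balanced} yields
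\[
D(m_k, m_k') = \frac{|T(m_k,m_k')|}{2k} \to |\gamma|, \qquad k \to \infty.
\]
The same theorem gives $D(\one_{\ess m}, \one_{\ess m'}) = |\gamma|.$ Since $m = m_k + \infty \cdot \one_{\ess m}$ and $m' = m_k' + \infty \cdot \one_{\ess m'},$ Lemma~\ref{Lemma: Direct Sums} implies $D(m,m') \leq |\gamma|.$
\end{proof}

\subsection{Three or more essential eigenvalues (Proof of Theorem~\ref{Theorem: Distance Formula} (iii))}

Let $\cK$ be a separable infinite-dimensional Hilbert space. An operator on $\cK$ is called \textbi{thin} if it is the sum of a scalar and a compact operator. We use the following part of the Fong--Sourour theorem.

\begin{thm}[{\cite{Fong-Sourour84}}]
\label{Theorem: Fong-Sourour}
Every bounded operator on $\cK$ that is not thin is a sum of two quasinilpotent operators.
\end{thm}

We also note that if $z \in \C$ is not in the spectrum of an operator $d,$ then
\begin{equation}
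\label{Equation: Triangular}
\begin{pmatrix} d & y \\ 0 & z \end{pmatrix} \mbox{ and } \begin{pmatrix} d & 0 \\ y & z \end{pmatrix} \mbox{ are similar to } \begin{pmatrix} d & 0 \\ 0 & z \end{pmatrix} \mbox{ for every } y.
\end{equation}
The similarities are implemented by unipotent triangular matrices with the off-diagonal entries $(d - z)^{-1} y$ and $y (d - z)^{-1}.$

\begin{proof}[Proof of Theorem~\ref{Theorem: Distance Formula} (iii)]
By symmetry we may suppose that $\ess m$ has at least three points, while $\ess m'$ has at least two. Choose $\alpha \in \ess m$ and $\beta \in \ess m'.$ Let $m_1$ and $m_1'$ be obtained from $m$ and $m'$ by replacing $m(\alpha)$ and $m'(\beta)$ with $0.$ Then $|m_1| = |m_1'| = \infty,$ and we can choose normal operators $a_1 \in C_{m_1}$ and $b_1 \in C_{m_1'}$ on $\cK.$

The operator $a_1$ has two infinite-dimensional eigenspaces. Let $k$ be a partial isometry with one of them as its initial space and the other as its final space. By \eqref{Equation: Triangular} we have $a_1 + k \in C_{m_1}.$ Since $k^2 = 0$ and $k$ is not compact, $k$ is not thin. Hence $a_1 - b_1$ and $a_1 + k - b_1$ cannot both be thin. Replacing $a_1$ by $a_1 + k$ if necessary, we arrange that $a_1 - b_1$ is not thin.

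By Theorem~\ref{Theorem: Fong-Sourour} there are quasinilpotent operators $x_1, x_2$ with
\[
x_1 + x_2 = a_1 - b_1 + \alpha - \beta.
\]
Put $w := \alpha - \beta - x_2$ and $y := (w + x_2) w - w x_1.$ On $\cK \oplus \cK \cong \cH$ we have
\[
\begin{pmatrix} 1 & 0 \\ w & 1 \end{pmatrix}
\begin{pmatrix} x_1 & 1 \\ 0 & x_2 \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ -w & 1 \end{pmatrix}
= \begin{pmatrix} x_1 - w & 1 \\ -y & w + x_2 \end{pmatrix}
= \begin{pmatrix} a_1 & 1 \\ 0 & \alpha \end{pmatrix} - \begin{pmatrix} b_1 & 0 \\ y & \beta \end{pmatrix}.
\]
The left hand side is quasinilpotent. By \eqref{Equation: Triangular}, the two operators on the right hand side belong to $C_m$ and $C_{m'}.$ Lemma~\ref{Lemma: Spectral Radius} gives $D(m,m') = 0.$
\end{proof}

\subsection{Counterexamples (Proof of Corollary~\ref{Corollary: Counterexamples})}

\begin{proof}[Proof of Corollary~\ref{Corollary: Counterexamples}]
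Choose distinct $\lambda_1, \lambda_2, \lambda_3 \in \Lambda$ with $|\lambda_1 - \lambda_2| = \delta.$ For (i), Theorem~\ref{Theorem: Balanced} gives
\[
D(\one_{\{\lambda_1, \lambda_3\}}, \one_{\{\lambda_2, \lambda_3\}}) = \delta/2.
\]
For (ii), apply Theorem~\ref{Theorem: Distance Formula} (ii) to $m := \infty \cdot \one_{\{\lambda_1, \lambda_2\}}$ and $m' := m + \one_{\{\lambda_3\}}.$

It remains to prove (iii). If $m \neq m'$ are finite and $D(m,m') = 0,$ then $T(m,m') = 0,$ and we can take $k_\lambda := m(\lambda) - m'(\lambda).$ Conversely, given the integers $k_\lambda,$ let $L := \max_\lambda |k_\lambda|,$ and put $m(\lambda) := L$ and $m'(\lambda) := L + k_\lambda.$ Then $m \neq m'$ and $|m| = |m'| = nL.$ Moreover, $\max m + \max m' \leq 3L \leq nL$ and $T(m,m') = 0.$ Hence $D(m,m') = 0$ by Theorem~\ref{Theorem: Balanced}.
\end{proof}

\begin{rem}
For $n \geq 3,$ the conjecture on $E_p(A)$ fails in every unital $C^*$-algebra $A$ that has a $C^*$-subalgebra isomorphic to $M_2(\C).$ To see this, let $e$ be the unit of the subalgebra, and add $\lambda_3 (1 - e)$ to the matrices used in (i). The resulting elements have the spectra $\{\lambda_1, \lambda_3\}$ and $\{\lambda_2, \lambda_3\},$ and so they lie in different components by Lemma~\ref{Lemma: Components}.
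\end{rem}

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{A Lower Bound Depending on the Norms}
\label{Section: Appendix}

Two components at distance zero can approach each other only at infinity. The following estimate makes this quantitative. For $n = 2$ it reads $\|a - b\| \geq \delta,$ and so it contains Theorem~\ref{Theorem: Idempotents}. We do not claim that the power of $R$ is optimal for $n \geq 3.$

\begin{pro}
Let $A$ be a unital complex Banach algebra, and let $a,b$ lie in different components of $E_p(A).$ If $R$ is the largest of the numbers $\|a - \lambda\|$ and $\|b - \lambda\|$ with $\lambda \in \Lambda,$ then
\[
\|a - b\|^2 \geq \frac{8}{n(n-1)} \left( \frac{\delta}{2} \right)^n R^{2-n}.
\]
\end{pro}
\begin{proof}
Let $a_t := (1 - t)a + tb$ and $f(t) := p(a_t)$ for $t \in [0,1].$ The second derivative of $f$ is a sum of $n(n-1)$ products. Each product has two factors $b - a$ and $n - 2$ factors of the form $a_t - \lambda.$ Since $f(0) = f(1) = 0,$ we get
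\[
\|f(t)\| \leq \frac{1}{8} \sup_{s \in [0,1]} \|f''(s)\| \leq \frac{n(n-1)}{8} \|a - b\|^2 R^{n-2}.
\]
Suppose that the asserted inequality fails. Then $\|p(a_t)\| < (\delta/2)^n$ for all $t.$ On the other hand, $|p(z)| \geq (\delta/2)^n$ whenever $\dist(z, \Lambda) \geq \delta/2.$ By the spectral mapping theorem, the spectrum of each $a_t$ lies in the union of the disjoint open discs of radius $\delta/2$ centred at the points of $\Lambda.$

Let $\varphi$ be the holomorphic function that takes the value $\lambda$ on the disc centred at $\lambda.$ Then $t \longmapsto \varphi(a_t)$ is a continuous path in $E_p(A)$ from $\varphi(a) = a$ to $\varphi(b) = b,$ which is a contradiction.
\end{proof}

\end{document}
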